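\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\title{Rational homotopy types of symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in each dimension $4r+2\geq 14$ there is one closed symplectic orbifold $Q$ with the following property: for every simply connected rational Poincar\'e duality space $M$ of that dimension, the connected sum $M\# Q$ has the rational homotopy type of a closed symplectic orbifold. This solves the rational realization problem for symplectic orbifolds in these dimensions, up to a fixed summand. The main tool is a symplectic flip that removes arbitrarily much middle homology. It comes from a toric singularity whose link bounds a flexible Weinstein domain.
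\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Donaldson's divisors \cite{Do} agree with the ambient symplectic manifold below their middle dimension. Gironella, Mu\~noz and Zhou \cite{GMZ} constructed such divisors in symplectic orbifolds, and showed how they inherit real cohomology, the hard Lefschetz property and formality from the ambient space. Behind these results lies a more basic question: which rational homotopy types do closed symplectic manifolds and orbifolds have?

K\"ahler orbifolds are formal and satisfy hard Lefschetz, see \cite{BBFMT}. Both properties can fail for symplectic manifolds \cite{Th,Mc,BT,FM2}, and every finitely presented group is the fundamental group of one \cite{Go1}. Thurston \cite{Th} suggested that the only restrictions should be the evident ones. The rational form of this question was posed by Lupton and Oprea \cite{LO} and by Tralle and Oprea \cite{TO}. In dimensions divisible by four there are obstructions coming from the signature \cite{Mi1}. In dimensions $4r+2$ there are no obstructions from almost complex structures \cite{Su,Mi2}, so the problem is a purely symplectic one.

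The general existence theorems closest to ours are the following. Fine and Panov \cite{FP} proved that every closed oriented even-dimensional manifold receives a map of positive degree from a symplectic manifold, with no bound on the additional homology. Eliashberg and Murphy \cite{EM2} produce symplectic forms with the prescribed topology, but with a conical singularity whose link is overtwisted. Here we allow only cyclic quotient singularities, and the additional homology is fixed once and for all.

By a \emph{rational Poincar\'e space} we mean a simply connected space whose rational cohomology is finite dimensional and satisfies Poincar\'e duality, together with a fundamental class. Orbifolds are effective, as in \cite{GMZ}, and their rational homotopy type is that of the underlying space.

\begin{theorem}\label{thm:main}
Let $n\geq 7$ be odd. There is a simply connected closed symplectic orbifold $Q$ of dimension $2n$ with the following property. For every rational Poincar\'e space $M$ of dimension $2n$ and every $a\in H^2(M,\QQ)$, there are a closed symplectic orbifold $(X,\omega)$ and a rational homotopy equivalence
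$$X\simeq_\QQ M\# Q$$
under which the component of $[\omega]$ in $H^2(M,\RR)$ is $a$. The isotropy groups of $X$ are cyclic and $\pi_1^{\orb}(X)=1$. The space $Q$ is formal, has no odd rational cohomology, and has total Betti number $n^2+5n$.
\end{theorem}

Nothing is assumed about $a^n$, since $Q$ supplies the volume. Thus all cup products, Massey products and failures of hard Lefschetz that Poincar\'e duality allows occur, in all degrees at once, next to one fixed summand. We single out two consequences.

\begin{corollary}\label{cor:ring}
Let $n\geq7$ be odd. Every rational Poincar\'e duality algebra $H$ of dimension $2n$ with $H^1=0$ is a subalgebra of codimension $n^2+5n-2$ in the cohomology of a closed symplectic $2n$-orbifold with the same odd Betti numbers.
\end{corollary}

\begin{corollary}\label{cor:betti}
Let $n\geq 7$ be odd, and let $b_0,\ldots,b_{2n}$ be non-negative integers with $b_0=1$, $b_1=0$, $b_j=b_{2n-j}$ and $b_n$ even. If $b_{2j}\geq 3n+2$ for $0<j<n$, then these are the Betti numbers of a simply connected closed symplectic orbifold.
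\end{corollary}

The proof has two halves. The first produces a symplectic manifold with the right topology away from the middle dimension. It combines Lazarev's stacking of Weinstein cobordisms \cite{La}, the sections of Auroux, Gayet and Mohsen \cite{AGM}, Petrie's equivariant maps \cite{Pe}, and a twisting in the spirit of Luttinger surgery \cite{Lu}. Caps for contact manifolds were constructed in \cite{La,CoE}, but we need control of their topology. As happens with Donaldson divisors, the resulting manifold has a very large middle Betti number, on which we have no bound.

The second half removes this homology. Write $n=2r+1$. For $t\geq3$ consider the bundle
\begin{equation}\label{eq:nu}
\nu_t=\mathcal O(-2r)^{\oplus (r-1)}\oplus\mathcal O(-rt)\longrightarrow \CP^r .
\end{equation}
Contracting its zero section gives an isolated toric singularity. This has a second small modification, an orbifold in which $\CP^r$ is replaced by a weighted projective space of dimension $r-1$.

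\begin{theorem}\label{thm:flexible}
Let $r\geq3$ and $t\geq 3$. The disc bundle of $\nu_t$ carries a flexible Weinstein structure, in the homotopy class of its complex structure, whose contact boundary is the link of this singularity.
\end{theorem}

The prototype is the Stein structure on a disc bundle of degree at most $-3$ over $S^2$, obtained from a stabilized unknot \cite{Go2}. Flexible domains satisfy an $h$-principle for embeddings \cite{EM1}. So if $Z$ is a closed surface, a \emph{smoothly} embedded $\CP^r\x Z$ with the right normal and cohomological data can be flipped symplectically. The flip lowers the middle Betti number by $b_1(Z)$, and the lost classes remain only in the cohomology of the isotropy locus. We show that two flips, along surfaces of large genus, remove exactly the unwanted homology, and that the outcome does not depend on the genera.

\begin{remark}
Theorem \ref{thm:main} falls short of the full realization problem in three ways. We do not know how to remove $Q$, which provides the classes along which we flip. We do not treat dimensions divisible by four or smaller than $14$. Finally, the singularities are essential to the method, since undoing the flips restores the middle homology.
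\end{remark}

\subsection*{Outline}
Section \ref{sec:bordism} fixes the bordism language. Sections \ref{sec:caps} and \ref{sec:stable} contain the first half of the proof. Theorem \ref{thm:flexible} is proved in Section \ref{sec:flexible}, and the flip is constructed in Section \ref{sec:flip}. In Section \ref{sec:model} we find the submanifolds to be flipped. In Section \ref{sec:formality} we compute the rational homotopy type of the result and prove Theorem \ref{thm:main} and its corollaries.

\section{Bordism and Petrie's construction}\label{sec:bordism}

In Sections \ref{sec:bordism}--\ref{sec:stable}, $B$ is a simply connected CW complex with finite skeleta, $\xi$ is a stable complex vector bundle on $B$, and $L$ is a Hermitian line bundle such that $c_1(L)\colon\pi_2(B)\to\ZZ$ is onto. Its circle bundle $S$ is simply connected. When we write $(B,S)$, we replace $B$ by the disc bundle. A map is $m$-connected if it is bijective on $\pi_j$ for $j<m$ and onto on $\pi_m$. Curvature forms are normalized to represent $c_1$.

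A \emph{$\xi$-manifold} is a compact manifold $N$ with a map $f\colon N\to B$ and a stable real isomorphism $TN\cong f^*\xi$. It is \emph{over $S$} if $f^*L$ is trivialized. The bordism group $\Omega_j(B;\xi)$ is a homotopy group of the Thom spectrum of $-\xi$. So it is finitely generated, and the fundamental class gives
\begin{equation}\label{eq:hurewicz}
\Omega_j(B;\xi)\otimes\QQ\cong H_j(B,\QQ).
\end{equation}
The zero set of a generic section of $f^*L$ defines a map $\gamma\mapsto\gamma\cap L$ from $\Omega_j(B;\xi)$ to $\Omega_{j-2}(B;\xi-L)$.

Suppose that $N$ already has a stable complex structure and a line bundle. A $\xi$-structure is \emph{compatible} if it induces them. Equivalently, it is a lift of their classifying map along $(\xi,L)\colon B\to BU\x\CP^\infty$. We write $\mathcal F$ for the homotopy fibre of this map. On an integral symplectic manifold the line bundle is a prequantum bundle. On Liouville cobordisms and contact manifolds it is trivial, so compatible structures there are over $S$.

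\begin{definition}
A class $\gamma\in\Omega_{2m}(B;\xi)$ is \emph{positive} if $\la c_1(L)^m,\gamma\ra>0$. It is \emph{symplectic} if it is represented by a closed symplectic manifold $(N,\omega)$ with a compatible $\xi$-structure such that $N\to B$ is $m$-connected. In particular $[\omega]$ is the pull-back of $c_1(L)$.
\end{definition}

For odd $p\geq3$ put $\Pi_p=L^2+L^p-L-L^{2p}$. Following Petrie \cite{Pe}, consider the fibrewise map
$$
\Phi=(\Phi',\Phi'')\colon L^2\oplus L^p\to L\oplus L^{2p},\qquad \Phi(x,y)=\big(y\,(-\bar x)^{(p-1)/2},\ x^p+y^2\big).
$$
It is proper. On the cusp $\{\Phi''=0\}$, parametrized by $(x,y)=(-z^2,z^p)$, we have $\Phi'=z|z|^{2p-2}$. Hence $\Phi$ has degree one, and each point $(z,0)$ with $z\ne0$ is a regular value with a single preimage.

If $N$ is a $\xi$-manifold, the preimage under $\Phi$ of a generic section of $f^*(L\oplus L^{2p})$ is a $(\xi+\Pi_p)$-manifold. It has a degree one map to $N$. This defines
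$$\Phi_p\colon\Omega_j(B;\xi)\longrightarrow\Omega_j(B;\xi+\Pi_p).$$
Since $\Phi$ gives a fibre homotopy equivalence of sphere bundles, $\Phi_p$ is induced by an equivalence of Thom spectra, and so it is an isomorphism. It preserves fundamental classes and commutes with $\cap L$. Over $S$ we always use the section $(1,0)$. There $d\Phi$ trivializes $\Pi_p$ and the construction changes nothing.

We shall use the following classification result.

\begin{theorem}[{Kreck \cite[Theorems D and 5]{Kr}}]\label{thm:kreck}
Let $n\geq3$ be odd. Two bordant closed $\xi$-manifolds of dimension $2n$, with $n$-connected maps to $B$ and equal Euler characteristics, are diffeomorphic by a map respecting the $\xi$-structures up to homotopy.
\end{theorem}

\section{Caps with prescribed Lagrangian discs}\label{sec:caps}

Let $m\geq2$. Let $(D,\omega_D)$ be a closed symplectic $(2m-2)$-manifold with a compatible $(\xi-L)$-structure such that $D\to B$ is $(m-1)$-connected. The disc bundle $C_0$ of $L|_D$ is a $\xi$-manifold. Its boundary $\pi\colon Y\to D$ is over $S$, and carries a connection form $\theta$ with $d\theta=\pi^*\omega_D$, which is a contact form.

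Let $\Lambda=\bigsqcup\Lambda_i\subset Y$ be a link of parametrized Legendrian spheres. Let $K$ be the Weinstein cobordism from $Y$ to $Y(\Lambda)$ obtained by attaching handles along $\Lambda$. Assume that the $\xi$-structure of $Y$ has been extended compatibly over $K$.

\begin{proposition}\label{prop:cap}
There is an odd $q$ such that, for each large odd multiple $p$ of $q$, the contact manifold $Y$ has a concave symplectic filling $C'$ with a compatible $(\xi+\Pi_p)$-structure and the following properties.
\begin{enumerate}
\item $C'$ is bordant to $\Phi_p(C_0)$ relative to $Y$.
\item $C'$ contains $K$, with its given structure, as a cobordism starting at $Y$. The prequantum connection is given on $K$ by the Liouville form.
\item The image of $\pi_1(Y)$ normally generates $\pi_1(C')$. The map $H_j(C',Y)\to H_j(B,S)$ is bijective for $j<m$ and onto for $j=m$.
\end{enumerate}
\end{proposition}

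We first enlarge the link. Choose a small standard Legendrian unknot $\Lambda_i'$ meeting $\Lambda_i$ at one point, transversally inside the contact hyperplane. Choose a much smaller unknot $\Lambda_i''$ meeting $\Lambda_i'$ in the same way. We place the $\Lambda_i''$ in Darboux balls whose projections to $D$ are disjoint from each other and from $\pi(\Lambda)$. Let $\Gamma$ be the union of all these spheres.

After a small perturbation, $\pi(\Gamma)$ is an immersed Lagrangian with only transverse double points. By moving one branch slightly in the Reeb direction, we may also assume that two points of $\Gamma$ in one fibre differ by a $k_0$-th root of unity, for some odd $k_0$. We take $q=3k_0$ and $p=3k$, with $k$ a large odd multiple of $k_0$. A section $s$ of $L^{2p}$ corresponds to an equivariant function $\hat s$ on $Y$.

The next lemma is a version of \cite{AGM}; see also \cite{CW}.

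\begin{lemma}\label{lem:section}
For $k\gg0$ there is a section $s$ of $L^{2p}|_D$, vanishing transversally along a positively oriented symplectic submanifold $D_0$, such that $\hat s=1$ on $\Gamma$, $|s|=1$ near $\pi(\Gamma)$, and $D\setminus D_0$ has the homotopy type of a complex of dimension at most $m-1$.
\end{lemma}

\begin{proof}
Choose a compatible almost complex structure making the two branches orthogonal at each double point. For $y\in\Gamma$ let $s_y$ be Donaldson's peak section at $\pi(y)$, normalized by $\hat s_y(y)=1$. By Gaussian decay,
$$s^0=p^{(m-1)/2}\int_\Gamma s_y\,dy$$
is asymptotically holomorphic.

Rescale the metric by $2p$ around a point of $\Gamma$. In the limit we see the flat model, with one Lagrangian plane or two orthogonal ones. The branch through our point contributes a positive constant to $\hat s^0$, because $\Gamma$ is horizontal. The other branch contributes the Fourier transform of a Gaussian, which is positive because the two normalizations agree at the double point. So $\re\hat s^0\geq c>0$ on $\Gamma$, with $c$ independent of $k$.

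A perturbation of size less than $c/2$ makes the section uniformly transverse \cite{Do,Au}. The assertion on $D\setminus D_0$ is the Lefschetz theorem \cite[Proposition 39]{Do}. Finally, $\hat s|_\Gamma$ descends to a function on $\pi(\Gamma)$ with positive real part. So multiplying $s$ by a nowhere zero function gives the two normalizations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
\emph{Step 1. A symplectic form on $\Phi_p(C_0)$.}
Let $\chi$ be a cut-off function on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. For small $\delta>0$ put
$$
C=\big\{(x,y)\in (L^2\oplus L^p)|_D\ :\ |\Phi'|\leq1,\quad x^p+y^2+\delta\chi(|\Phi'|)\,s=0\big\}.
$$
This is $\Phi_p(C_0)$, formed with the tautological section $z$ of $L$ and the section $-\delta\chi(|z|) s$ of $L^{2p}$. The fibres of $C\to D$ are cusps over $D_0$ and Milnor fibres of the cusp elsewhere. Their smooth parts are symplectic.

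Let $\theta'$ be a connection for which $s$ is parallel near $\pi(\Gamma)$. Let $\lambda_0$ be the radial Liouville form on $\CC^2$, and let $\mu\geq0$ be the moment map of the circle action with weights $(2,p)$. We restrict to $C$ the coupling form
$$\omega=\pi^*\omega_D+\varepsilon\, d(\lambda_0-\mu\theta').$$

To see that it is symplectic for small $\varepsilon$, choose a compatible almost complex structure on $D$ making $\nabla s$ complex linear along $D_0$. Lift it to $L^2\oplus L^p$ by means of $\theta'$. The lift is tamed by $\omega$. Near the singular points of the fibres, $TC$ is obtained from a complex hyperplane by changing the horizontal components by a relative amount $O(|\bar\bd s|/|\bd s|)$. So $C$ is symplectic on a neighbourhood of these points that is independent of $\varepsilon$. Elsewhere $C\to D$ is a submersion with symplectic fibres, and Thurston's argument \cite{Th} applies.

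Near its boundary, $C$ is $Y$ times an interval and $\omega=d(\theta-\varepsilon\mu\theta')$. In this collar we interpolate from $\theta'$ to $\theta$ as $\mu$ increases. For small $\varepsilon$ the form stays symplectic, and $C$ becomes a concave filling of $Y$.

The $(\xi+\Pi_p)$-structure is compatible. Indeed, the linearization of the equation $z=\Phi'$ deforms to $dz=0$ through surjective maps. What remains is the description of $C$ as a symplectic hypersurface in $L^2\oplus L^p$ with normal bundle $L^{2p}$.

\smallskip
\emph{Step 2. A product region.}
Let $G$ be a small neighbourhood of $\Gamma$ in the hypersurface $\{\hat s=1\}\subset Y$. Then $(G,d\theta)$ is exact symplectic, and each triple $\Lambda_i,\Lambda_i',\Lambda_i''$ is an $A_3$-chain of exact Lagrangian spheres in it. In the frame given by a point of $G$, the fibre of $C$ is the fixed surface
$$\Sigma=\{|\Phi'|\leq 1,\ x^p+y^2+\delta\chi=0\}\subset\CC^2 .$$

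The real locus $b$ of $\Sigma$ is an arc whose ends lie on the rays $z>0$ and $z<0$ of the cusp. In the $x$-plane, take a thin loop around the segment from $-\delta^{1/p}$ to an adjacent root of $x^p+\delta$. Let $c\subset\Sigma$ be one of its two lifts. It is a closed curve crossing $b$ once.

The $x$-projection of $b\cup c$ lies in a sector of angle less than $2\pi/k$ and misses $0$. A $k$-th root of unity $\zeta$ acts by $(x,y)\mapsto(\zeta^2x,y)$. Since $k$ is odd, a small neighbourhood $\Sigma_0$ of $b\cup c$ is disjoint from its non-trivial translates. Two points of $G$ over one point of $D$ differ by a $k$-th root of unity, if $G$ is small. So $\Sigma_0\x G$ embeds in $C$. Outside the collar, $\omega$ is the product form on it. In the collar both $\theta$ and $\theta'$ vanish along $\Gamma$. So the product of $b$ with each sphere of $\Gamma$ is Lagrangian.

\smallskip
\emph{Step 3. Twisting.}
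Take four parallel copies of $c$ in $\Sigma_0$, and cut $C$ along their products with $G$. Reglue, in the order in which $b$ meets them, by the Dehn twists along
$$\textstyle\bigsqcup\Lambda_i',\qquad\bigsqcup\Lambda_i,\qquad\bigsqcup\Lambda_i'',\qquad\bigsqcup\Lambda_i' .$$
These are exact and compactly supported in $G$, so they lift to the prequantum bundle. Up to Hamiltonian isotopy, the first two take $\Lambda_i$ to $\Lambda_i'$ and the last two take $\Lambda_i'$ to $\Lambda_i''$. This holds for framed spheres \cite[Section 16]{Se}. We absorb the Hamiltonian isotopy in the last gluing map. Call the result $C'$.

Over $b$ there is now a Lagrangian cylinder in $C'$ from $\Lambda_i\subset Y$ to the unknot $-\Lambda_i''\subset Y$. This unknot lies in a Darboux ball disjoint from $\Lambda$. Enlarge $C'$ by a long piece of the negative symplectization of $Y$. In it, close the second end by a Lagrangian disc and prolong the first end trivially. We get disjoint Lagrangian discs $\mathbb D_i\subset C'$ with boundaries $\Lambda_i$. A neighbourhood of $Y\cup\bigcup\mathbb D_i$ is the cobordism $K$. The trivialization of $L$ extends over it so that the connection form is the Liouville form.

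\smallskip
\emph{Step 4. The structure on $C'$.}
There is a bordism $\mathcal B$ from $C$ to $C'$ relative to $Y$. To build it, start from $C\x[0,1]$. For each cut, replace $c\x(\text{square})\x G$ by the product of $c$ with a Lefschetz fibration over the square, with fibre $G$ and the given vanishing cycles. The stable complex structure and the line bundle extend over $\mathcal B$. Up to homotopy, $\mathcal B$ is obtained from either end by attaching the products of $c$ with the thimbles.

The structure on $\Sigma_0\x G$ is the product of the structure on $G\subset Y$ with a framing of $\Sigma_0$. Along each vanishing cycle, the structure of $Y$ extends over a Lagrangian disc. For $\Lambda_i$ this is our assumption on $K$, and for the unknots it is clear. So the structure extends over the thimbles, and then over their products with $c$. This gives a compatible structure on $\mathcal B$, hence on $C'$, and proves (1).

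The induced structure on $\mathbb D_i$ differs from the one prescribed on $K$ by an element of $\pi_m(\mathcal F)$. Now $\mathbb D_i$ meets $c\x\Lambda_i'$ at the first cut in exactly one point, and the other discs miss it. Changing the extension over the corresponding thimble by $g\in\pi_m(\mathcal F)$ therefore changes this difference by $\pm g$. So we can make all the differences vanish. This proves (2).

\smallskip
\emph{Step 5. Topology.}
Loops in a fibre of $C\to D$ contract in a cuspidal fibre, so $\pi_1(Y)\to\pi_1(C)$ is onto. The first direct image of $\ZZ$ under $C\to D$ is the extension by zero of a local system $\mathcal V$ on $D\setminus D_0$. Its monodromy $T$ around $D_0$ is that of a fibred knot, so $T-1$ is invertible. The cohomology of this sheaf is therefore $H^*(D\setminus D_0,\mathcal V)$, which vanishes in degrees at least $m$. By the Leray spectral sequence, and since $C\to C_0$ has degree one, $H^j(C)\cong H^j(D)$ for $j>m$. By duality,
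$$H_j(C,Y)\cong H_j(C_0,Y)\cong H_{j-2}(D)\cong H_j(B,S),\qquad j<m.$$

The bordism $\mathcal B$ is obtained from either end by attaching cells of dimensions $m$ and $m+1$. The attaching spheres of the $m$-cells can be moved into $Y$ along $b$. So $C$, $\mathcal B$ and $C'$ have the same homology relative to $Y$ below degree $m$. They also have the same fundamental group modulo the normal closure of $\pi_1(Y)$.

Lastly, every class in $H_m(B,S)\cong H_{m-2}(B)$ comes from a cycle in $D$. By general position this cycle avoids $\pi(G)$. Over $D\setminus\pi(G)$ we have $C'=C$, and the degree one map to $C_0$ is onto in homology. This proves (3).
\end{proof}

\section{Symplectic representatives of bordism classes}\label{sec:stable}

We keep $Y$ as in Section \ref{sec:caps}. The following lemma is Lazarev's stacking argument \cite{La}, with the bordism class recorded.

\begin{lemma}\label{lem:stack}
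Let $W$ be a $\xi$-manifold over $S$ with boundary $Y$. There are a Legendrian link $\Lambda\subset Y$, a compatible structure on its handle cobordism $K$, and a Weinstein filling $W'$ of $Y(\Lambda)$ with a compatible structure, such that $W'\to S$ is $m$-connected and $W'$ is bordant to $W\cup K$ relative to the boundary.
\end{lemma}

\begin{proof}
Choose a Weinstein domain $W_0$ with a compatible structure such that $W_0\to S$ is $m$-connected. For $m\geq3$, thicken an $m$-skeleton of $S$ and apply \cite[Theorem 13.1]{CE}. For $m=2$, attach handles to a ball along Legendrian unknots with suitable rotation numbers.

Let $S_\ot$ be the sphere with open book $(T^*S^{m-1},\tau^{-1})$, where $\tau$ is the Dehn twist. It is overtwisted \cite{CMP}. Two critical handles give a Weinstein cobordism $K^0$ from $S_\ot$ to the standard sphere $(T^*S^{m-1},\tau)$. The standard framing of the Milnor fibre $T^*S^{m-1}$ gives a stable complex framing of $K^0$, which at each end extends over a ball. Thus $j$ copies of $K^0$ give a cobordism $jK^0$ from $Y\#jS_\ot$ to $Y$. Its two ends are the same $\xi$-manifold.

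Fix $j\geq1$. Let $V$ be a $\xi$-cobordism over $S$ from $Y\# jS_\ot$ to $\bd W_0$ that is bordant to $(jK^0\cup -W)\sqcup W_0$. By surgery we make $V\to S$ $m$-connected. Both ends are $(m-1)$-connected over $S$, so we may assume that $V$ has only handles of index $m$. For $m\geq3$ this is Smale's theorem. For $m=2$ we replace the $1$- and $3$-handles by $2$-handles through further surgeries.

The stable complex structure of $V$ comes from an almost complex structure extending the contact structures at the ends if and only if the relative top Chern number equals $\chi(V)$. The difference between these two numbers is even. Connected sum with $S^m\x S^m$ changes it by $2$ in one direction. Increasing $j$ by one while keeping $V$ changes it by $2$ in the other direction. Indeed, $K^0\cup V$ has the same difference as $V$, and replacing the framed $K^0$ by a cylinder changes only the Euler characteristic, by $-2(-1)^m$. If $j$ increases by a multiple of the order of $\pi^s_{2m}$, the condition on the bordism class of $V$ is preserved. So we can make the difference zero.

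By \cite[Theorems 13.1 and 13.2]{CE}, $V$ is now a Weinstein cobordism starting at the overtwisted manifold $Y\#jS_\ot$. Its positive end is formally homotopic to $\bd W_0$, by a homotopy that we may take fixed on a ball. Attach the same handles to $Y_0=Y\#(j+1)S_\ot$. By the $h$-principle for overtwisted structures \cite{El,BEM}, the new positive end is isotopic to $\bd W_0\# S_\ot$, compatibly with the formal homotopy. Add one copy of $K^0$ to obtain a Weinstein cobordism $K_2$ from $Y_0$ to $\bd W_0$.

We also have the cobordism $K_1=(j+1)K^0$ from $Y_0$ to $Y$. Both have only critical handles, and we may make their attaching links in $Y_0$ disjoint. Attaching all the handles, in the two possible orders, gives
$$K_1\cup K=K_2\cup K'.$$
Here $K$ starts at $Y$ and $K'$ starts at $\bd W_0$, and the compatible structures glue. Put $W'=W_0\cup K'$. It is $m$-connected over $S$. The closed manifold $W'\cup-(W\cup K)$ is bordant to $W_0\cup -K_2\cup K_1\cup -W$, which bounds by the choice of $V$.
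\end{proof}

\begin{theorem}\label{thm:stable}
Let $m\geq1$, and consider finitely many positive classes $\gamma\in\Omega_{2m}(B;\xi)$. There are odd integers $p_1,\ldots,p_{m-1}\geq 3$ and $q$ such that, for each large odd multiple $p_m$ of $q$, all the classes $\Phi_{p_m}\cdots\Phi_{p_1}(\gamma)$ are symplectic.
\end{theorem}

\begin{proof}
Let $m=1$. As $B$ is simply connected, every class is represented by a connected surface of any genus $g\geq1$. The Chern number of $\Phi_p(\gamma)$ is even. It tends to $-\infty$ with $p$, since $c_1(\Pi_p)=(1-p)c_1(L)$. Choose $g$ so that it equals $2-2g$, and take an area form of the right total area.

Let $m\geq2$. Apply the induction hypothesis to the classes $\gamma\cap L$, and fix the resulting $p_1,\ldots,p_{m-1}$. After replacing $\xi$ and $\gamma$ by their transforms, each $\gamma\cap L$ is represented by a symplectic manifold $D$ as in Section \ref{sec:caps}. Attaching the disc bundle of $L$ over a bordism to $D$ shows that $\gamma$ has a representative $W\cup_Y C_0$ with $W$ over $S$.

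Apply Lemma \ref{lem:stack} and then Proposition \ref{prop:cap}, with one $q$ for all the classes. After scaling $W'$ down, we can glue
$$N=W'\cup\overline{C'\setminus K}.$$
This is a closed symplectic manifold with a compatible structure. It is bordant to $W\cup C'$, and so represents $\Phi_p(\gamma)$.

As $W'$ is simply connected, Proposition \ref{prop:cap}(3) and van Kampen's theorem give $\pi_1(N)=1$. Since $K$ has only $m$-handles, the map from $H_j(N,W')=H_j(C',K)$ to $H_j(B,S)$ is bijective for $j<m$ and onto for $j=m$. The same holds for $H_j(W')\to H_j(S)$. By the five lemma, $N\to B$ is $m$-connected.
\end{proof}

\section{A flexible filling of a toric link}\label{sec:flexible}

Here we prove Theorem \ref{thm:flexible}. Write $\nu=\nu_t=\bigoplus_{i=1}^r\mathcal O(-l_i)$. A Weinstein domain with one critical handle is flexible if the attaching sphere of that handle is loose \cite{Mu,CE}. We shall twist the complex structure of $\nu$ by a holomorphic form $\alpha\in H^0(\CP^r,\Omega^1\otimes\nu^*)$, so that the zero section becomes totally real outside a divisor. The loose chart appears along this divisor.

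We regard $\alpha$ as a map $T\CP^r\to\nu^*$ between bundles of rank $r$, and put $\Delta=\{\det\alpha=0\}$.

\begin{lemma}\label{lem:alpha}
There is an $\alpha$ with the following properties.
\begin{enumerate}
\item For each irreducible subvariety $V\subset\CP^r$, we have $\ker\alpha\cap TV=0$ at the general point of $V$.
\item Near some point $o$, there are holomorphic coordinates $(z_1,\ldots,z_{r-1},z)$ centred at $o$ and frames of the $\mathcal O(l_i)$ in which $\alpha=(dz_1,\ldots,dz_{r-1},z\,dz)$.
\item Each $\mathcal O(l_i)$ has a metric of semipositive curvature for which this frame has length one near $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Containing a given variety of positive dimension imposes at least $r+1$ conditions on a hypersurface of degree $r$. So the $r$-tuples of such hypersurfaces with infinite intersection form a set of codimension at least $r+1$. Take $r$ general pencils $\la s_i,s_i'\ra$ of degree $r$. Then any $r$ members, one from each pencil, have finite intersection.

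Put $g_i=s_i'/s_i$. These are local coordinates at a general point $o$. Let $f$ be a binary form of degree $t-2$ with a simple zero at $[1:g_r(o)]$, and set
$$\alpha_i=s_i\,ds_i'-s_i'\,ds_i\quad(i<r),\qquad \alpha_r=f(s_r,s_r')\,(s_r\,ds_r'-s_r'\,ds_r).$$
In the frames $s_i^2$ and $s_r^t$ these forms are $dg_i$ and $f(1,g_r)dg_r$. A change of the last coordinate gives (2).

Let $V$ be irreducible. For each $i$, either $V$ lies in a member of the $i$-th pencil, or $g_i$ is non-constant on $V$ and $\ker\alpha_i=\ker dg_i$ at its general point. If (1) failed, the map formed by the non-constant $g_i$ would have fibres of positive dimension. Such a fibre lies in a member of every pencil, which is impossible.

For (3), let $w$ be affine coordinates centred at $o$, and take the metric with weight $l_i\log(1+R^2|w|^2)$. For $R\gg0$, its weight in our frame is larger on the boundary of a fixed small ball than at $o$. Inside the ball, take the regularized maximum with a constant lying between these values. Then rescale the metric.
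\end{proof}

\begin{lemma}\label{lem:phi}
There are a smooth function $\varphi$ on $\CP^r$ and a regular value $c>0$ such that:
\begin{enumerate}
\item the Levi form of $\varphi$ is positive on the non-zero vectors of $\ker\alpha$;
\item $\Delta\subset\{\varphi<c\}$, and the Hessian of $\varphi$ has a positive eigenvalue at each critical point in $\{\varphi\leq c\}$;
\item on $\{\varphi\geq c\}$, the function $\varphi$ is Morse with exactly one local maximum;
\item $\varphi=|z|^2$ on a neighbourhood $O=O'\x\{|z|^2<2c\}$ of $o$, on which Lemma \ref{lem:alpha}(2) and (3) hold.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:alpha}(1) there is a finite filtration $\Delta=V_0\supset V_1\supset\cdots$ by subvarieties, ending with the empty set, such that $V_j\setminus V_{j+1}$ is smooth and nowhere tangent to $\ker\alpha$. Let $\rho_j$ be the sum of the squared norms of sections generating a twist of the ideal of $V_j$. Along $V_j$ its Levi form is semipositive, and it is positive on $\ker\alpha$ outside $V_{j+1}$. Start from the smallest stratum and add large multiples of the $\rho_j$ in turn. This gives a function $\varphi_0$ satisfying (1).

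Let $F=\det\alpha$, with a norm such that $|F|=|z|$ near $o$. Let $\chi$ be a cut-off function that vanishes near $o$ and equals $1$ outside a compact part of the region where $|F|=|z|$. Put
$$\varphi=|F|^2+\eta\,\chi\,\varphi_0 .$$
By the \L ojasiewicz inequality, $|F|^2=o\big(\big|d|F|^2\big|\big)$ as we approach $\Delta$. So we may fix a small $c$ for which $(0,3c]$ consists of regular values of $|F|^2$ and (4) holds. For small $\eta>0$ we have (1) and $\Delta\subset\{\varphi<c\}$.

As $\eta\to0$, the critical points in $\{\varphi\leq c\}$ approach $\Delta$. At these points $d|F|^2=O(\eta)$, and hence $|F|^2=o(\eta)$. The Levi form of $|F|^2$ is bounded below by $-\mathrm{const}\cdot|F|^2$. So the Levi form of $\varphi$ has a positive eigenvalue there. It comes from $\eta\varphi_0$ where $\chi=1$, and from $|z|^2$ elsewhere. This proves (2).

The set $\{\varphi\geq2c\}$ is homotopy equivalent to $\CP^r\setminus\Delta$, and so is connected. We can therefore change $\varphi$ in its interior to get (3).
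\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
\emph{The Weinstein structure.}
Give $\nu$ the metric dual to those of Lemma \ref{lem:alpha}(3). Its Chern connection splits a tangent vector at $v\in\nu$ as $(u,w)$, with $u\in T\CP^r$ and $w\in\nu$. Define the antilinear map $\beta\colon T\CP^r\to\nu$ by $\la v,\beta(u)\ra=\alpha(u)(v)$, and put
$$J(u,w)=(iu,\ iw+\beta(u)).$$
This is an almost complex structure, homotopic to the standard one, and the projection is $J$-holomorphic. For a function $\psi$ we write $\lambda_\psi=-d\psi\circ J$ and $\mathcal L_\psi=d\lambda_\psi(\cdot,J\cdot)$.

Let $\rho=|v|^2$. Then $\lambda_\rho(u,w)=-2\re\la iw,v\ra-2\re\alpha(u)(v)$. The covariant exterior derivative of $\alpha$ has type $(2,0)$, so it vanishes on the pair $(u,iu)$. It follows that
\begin{align*}
\mathcal L_\rho(u,w)&=4|w|^2+4\re\la iw,\beta(u)\ra+2|\beta(u)|^2+\Theta(u,v)\\
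&\geq(2|w|-|\beta(u)|)^2+|\beta(u)|^2+\Theta(u,v).
\end{align*}
Here $\Theta(u,v)\geq0$ is a positive multiple of $\sum|v_i|^2\Theta_i(u,iu)$, where $\Theta_i$ is the curvature of $\mathcal O(l_i)$. So $\mathcal L_\rho\geq0$, and it can vanish only on vectors $(u,0)$ with $u\in\ker\alpha$.

Outside $\Delta$ the map $\beta$ is invertible. Define a fibrewise real linear function $\ell$ on $\nu$ by
$$\ell(\beta(u))=-\vartheta(\varphi)\,d\varphi(iu),$$
where the cut-off $\vartheta(\varphi)$ vanishes near $\Delta$ and equals $1$ near $\{\varphi\geq c\}$. For small $\delta>0$ put
$$\psi=\rho+\delta(\varphi+\ell),\qquad W=\{\psi\leq1\}.$$
By Lemma \ref{lem:phi}(1), $\mathcal L_\psi>0$ on $W$. So $d\lambda_\psi$ is a symplectic form taming $J$. Its Liouville field $\mathcal Z$ satisfies $d\psi(\mathcal Z)=\mathcal L_\psi(\mathcal Z)$, and so is gradient-like.

The minimum of $\psi$ on a fibre is $\delta\varphi-\delta^2|\ell|^2/4$, and $|\ell|=O(|d\varphi|)$. Hence the critical points of $\psi$ are those of $\varphi$ on the zero section. Those in $\{\varphi>c\}$ are non-degenerate and keep their indices. By Lemma \ref{lem:phi}(2), a small Morse perturbation inside $\{\psi<\delta c\}$ leaves only indices less than $2r$ there. Thus $W$ is a Weinstein domain with exactly one critical point of index $2r$, the maximum of $\varphi$.

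To identify its boundary, first deform the metrics to the Fubini--Study metrics through semipositive ones, keeping $\delta$ small. Now $\Theta(u,v)>0$ for $u,v\neq0$. So we can let $\delta$, and then $\alpha$, tend to zero, with $\mathcal L_\psi>0$ along $\{\psi=1\}$ throughout. We arrive at the unit sphere bundle with its complex tangencies, which is the link. Gray's theorem gives the contactomorphism.

\smallskip
\emph{The loose chart.}
By the choice of $\ell$, the form $\lambda_\psi$ vanishes on the part $\{\varphi\geq c\}$ of the zero section. This part is therefore Lagrangian and tangent to $\mathcal Z$. It contains the stable manifolds of its critical points, down to the level $\delta c$. Its boundary $\Lambda_c$ is Legendrian in $\{\psi=\delta c\}$.

Over $O$ the whole structure is a product. The first factor has coordinates $(z,v_r)$ and a function $\psi_1$, whose sublevel set $\{\psi_1\leq\delta c\}$ is a $4$-ball with a single critical point. On the second factor the function is $\sum_{i<r}|v_i|^2$ and the Liouville form is
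$$-2\sum_{i<r}\re(v_i\,dq_i),\qquad q_i=z_i-\sqrt{-1}\,\bar v_i .$$
This is the canonical form of $T^*\RR^{2r-2}$, with base coordinates $q$. On the level $\delta c$ we have $|v|=O(\sqrt\delta)$. So if $O''$ is a small ball and $\delta$ is small, the part $\{q\in O''\}$ of the level set in the product lies over $O$. The Liouville flow of the product identifies an open subset of it with $S^3\x T^*O''$, where $S^3=\{\psi_1=\delta c\}$ is tight. Under this identification, $\Lambda_c$ becomes $\Lambda^1\x O''$, with
$$\Lambda^1=\{v_r=0,\ |z|^2=c\}.$$

The knot $\Lambda^1$ is trivial, and its Seifert framing is a constant $v_r$-direction. Its contact framing is $J(iz,0)=(-z,-i\bar z^2)$. So its Thurston--Bennequin number is $-2$, and it is a stabilization \cite{EF}. A stabilized arc times the zero section of $T^*O''$ contains a loose chart, since the cotangent fibres are unbounded.

This chart meets $\Lambda_c$ in a disc. The points of $\Lambda_c$ that flow up to the maximum form a dense open set. A contact isotopy preserving $\Lambda_c$ moves the disc into this set. The chart is then disjoint from all the other stable manifolds. So the flow carries it to a loose chart for the attaching sphere of the critical handle.
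\end{proof}

\section{Symplectic flips}\label{sec:flip}

Let $\CC^*$ act on $\CC^{r+1}\x\CC^r$ by $\zeta\cdot(x,v)=(\zeta x,\zeta^{-l_1}v_1,\ldots,\zeta^{-l_r}v_r)$. The function $\rho=\sum|x|^{2l_i}|v_i|^2$ is invariant. Put
$$U_t^+=\{x\neq0,\ \rho\leq1\}/\CC^*,\qquad U_t^-=\{v\neq0,\ \rho\leq1\}/\CC^* .$$
Then $U_t^+$ is the disc bundle of $\nu_t$. The space $U_t^-$ is a K\"ahler orbifold with cyclic isotropy groups, and it retracts onto the weighted projective space $\mathbb P=\mathbb P(l_1,\ldots,l_r)$. We have $U_t^+\setminus\CP^r=U_t^-\setminus\mathbb P$.

Let $Z$ be a closed oriented surface. Suppose that $E=\CP^r\x Z$ lies in a manifold $N$ of dimension $4r+2$, with a tubular neighbourhood $U_t^+\x Z$. Replacing such a neighbourhood by $U_t^-\x Z$ gives an orbifold, which we call a \emph{flip} of $N$ along $E$.

We need two $h$-principles.

\begin{theorem}[{Gromov \cite[3.4.2]{Gr}; see \cite[12.1.1]{EMi}}]\label{thm:gromov}
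Let $j\colon V\to N$ be an embedding of codimension at least $4$ between symplectic manifolds, with $j^*[\omega_N]=[\omega_V]$. Suppose that $dj$ is homotopic through injective bundle maps to a map $F$ preserving the symplectic forms. Then, near any compact subset of $V$, $j$ is isotopic to a $C^0$-close embedding that preserves the forms and whose differential is homotopic to $F$ through maps preserving the forms.
\end{theorem}

\begin{theorem}[{Eliashberg--Murphy \cite[Section 7]{EM1}; see \cite[Theorem 3.7]{MS}}]\label{thm:em}
Let $(W,\lambda)$ be a flexible Weinstein domain of dimension at least $6$. Let $\Omega$ be an exact symplectic form on $W$, homotopic to $d\lambda$ through non-degenerate forms. For small $\varepsilon>0$ there is a symplectic embedding $(W,\varepsilon\, d\lambda)\to(W,\Omega)$ isotopic to the identity.
\end{theorem}

\begin{proposition}\label{prop:flip}
Let $r,t\geq3$. Let $(N,\omega)$ be a closed symplectic manifold containing a smoothly embedded $U_t^+\x Z$ of codimension zero. Assume that:
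\begin{enumerate}
\item the stable complex structure of $N$ restricts to that of $U_t^+\x Z$;
\item $[\omega]$ restricts to the pull-back of a positive class on $Z$;
\item some $\eta\in H^2(N,\RR)$ restricts to the hyperplane class $h$ of $\CP^r$.
\end{enumerate}
Then some flip of $N$ along $E$ is a symplectic orbifold. On $N\setminus E$ its symplectic class is $[\omega]$ plus a small multiple of $\eta$. Finitely many disjoint flips can be made at once, with one class $\eta$ satisfying (3) for all of them.
\end{proposition}

\begin{proof}
Write $\nu_t=\nu'\oplus\nu''$ with $\nu''$ of rank $2$. As $r\geq3$, the total space $V$ of $\nu'$ is an open manifold. By Gromov's theorem on open manifolds \cite{Gr}, it has an exact symplectic form in the homotopy class of its complex structure. Let $\omega_Z$ be an area form in the class given by (2).

The manifold $U_t^+\x Z$ has the homotopy type of a complex of dimension $2r+2\leq 4r$. So (1) holds also for the unstable almost complex structures. Theorem \ref{thm:gromov} then embeds a neighbourhood of $E$ in $V\x Z$ symplectically into $N$, with normal bundle the pull-back of $\nu''$. By the neighbourhood theorem, $N$ contains a symplectic product $T\x Z$. Here $T$ is a small disc bundle of $\nu_t$, with an exact form in the homotopy class of the complex structure.

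Let $W$ be the flexible domain of Theorem \ref{thm:flexible}. By Theorem \ref{thm:em}, a rescaled copy of $W$ embeds in $T$. So $N$ contains a symplectic product $W\x Z$, which is a tubular neighbourhood of a submanifold isotopic to $E$.

Let $\omega_\rho=-dd^c\rho$. The cone $\{\rho>0\}/\CC^*$ with this form is the symplectization of the link. So a collar of $\bd W$ is symplectomorphic to a collar of a star-shaped hypersurface in the cone. We may use this hypersurface as the boundary of $U^-_t$. Remove $W\x Z$ and glue in $(U_t^-\x Z,\omega_\rho+\omega_Z)$. We get a closed form on the flip which is symplectic outside $\mathbb P\x Z$.

The form $\omega_\rho$ is semipositive of type $(1,1)$ on $U_t^-$. Let $\kappa$ be a K\"ahler form on $U_t^-$. Its class on the collar is a multiple of $h$. By (3), it extends to a closed form on the whole flip. Adding a small positive multiple of this extension gives a symplectic form.
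\end{proof}

\section{The submanifolds to be flipped}\label{sec:model}

From now on $n=2r+1$ with $r\geq3$. The Euler number of $\nu_t$ is $te$, where
$$e=(-1)^r(2r)^{r-1}r\equiv0\pmod 4 .$$

Let $T$ be a compact $(4r+1)$-dimensional thickening of the $2r$-skeleton of $\CP^\infty\x\CP^\infty$, with stable tangent bundle
$$\xi_R=(r+1)\,\mathcal O(1,0)+(r-1)\,\mathcal O(-2r,0)+\mathcal O(0,-r).$$
Put $R=\bd T$. The map $R\to T$ is $2r$-connected, and $R$ has no odd cohomology. Below degree $2r$ its cohomology is the polynomial ring on two classes $x,x'$ of degree $2$. In $H^{2r}(R)$, the monomials in $x,x'$ span a Lagrangian for the intersection form. The total Betti number of $R$ is $(r+1)(r+2)$.

\begin{lemma}\label{lem:iota}
For each $t$ there is a map $\iota_t\colon\CP^r\to R$ with $\iota_t^*x=h$ and $\iota_t^*x'=th$, whose homology class has self-intersection $e$. Stably, $\iota_t^*\xi_R\cong T\CP^r\oplus\nu_t$.
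\end{lemma}

\begin{proof}
The map of bidegree $(1,t)$ lifts to $R$ by connectivity, and the bundle isomorphism is clear. The self-intersection is congruent modulo $2$ to $w_{2r}(\nu_t)$, so it is even. The belt sphere of the handle dual to $x^r$ has square zero and meets our class algebraically once. Adding multiples of this sphere changes the self-intersection by any even number.
\end{proof}

Let $M$ be a closed simply connected stably complex $2n$-manifold, and let $a\in H^2(M,\ZZ)$. Put $A=R\x S^2$, with $\sigma$ the generator of $H^2(S^2)$, and let
$$M^+=M\#\CP^n\#A_1\#A_2,$$
where $A_1$ and $A_2$ are copies of $A$. Let $\xi$ be the stable complex structure on $M^+$ that is the given one on $M$, the standard one on $\CP^n$, $\xi_R$ on $A_1$, and $\xi_R+\mathcal O_{S^2}(-2)$ on $A_2$. Define $L$ by
$$c_1(L)=a+dH+\sigma_1+\sigma_2 .$$
Here $H$ generates $H^2(\CP^n)$, and $d$ is so large that $c_1(L)^n>0$.

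\begin{proposition}\label{prop:model}
There are a closed simply connected symplectic manifold $N$, integers $t_1,t_2\geq3$, and disjoint submanifolds $E_i=\CP^r\x Z_i$ satisfying the hypotheses of Proposition \ref{prop:flip} with $t=t_i$, such that the following holds. There is a homeomorphism
$$N\cong M'\#P'\#A_1'\#A_2',$$
with $M'\simeq M$, $P'\simeq\CP^n$ and $E_i\subset A_i'$. There are degree one maps $A_i'\to A$ restricting on $E_i$ to the product of $\iota_{t_i}$ with a map $Z_i\to S^2$ of degree $t_i$. With rational coefficients,
$$H^j(A_i')=H^j(A)\quad (j<n-1),\qquad H^{n-1}(A_i')=H^{n-1}(A)\oplus\QQ\,\mathrm{PD}[E_i],$$
and $H_n(E_i)\to H_n(A_i')$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Step 1. The numerical choices.}
Let $B=M^+\x K(\ZZ,n-1)^2$, with $\xi$ and $L$ pulled back from $M^+$. By \eqref{eq:hurewicz}, only finitely many classes in $\Omega_{2n}(B;\xi)$ have rational fundamental class $[M^+]$. Apply Theorem \ref{thm:stable} to all of them, and put
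$$\xi'=\xi+\Pi_{p_1}+\cdots+\Pi_{p_n}.$$
Since the maps $\Phi_p$ are isomorphisms, \emph{every} class in $\Omega_{2n}(B;\xi')$ with rational fundamental class $[M^+]$ is symplectic. The symplectic representatives all have Euler characteristic $\la c_n(\xi'),[M^+]\ra$, which is even because $n$ is odd. Define $g$ and $k$ by
$$\la c_n(\xi'),[M^+]\ra=\chi(M^+)+4-2g,\qquad 2k=\sum_j(p_j-1).$$

Writing $c$ for $c_1(L)$, the total Chern class of $\Pi_p$ is
$$\frac{(1+2c)(1+pc)}{(1+c)(1+2pc)} .$$
So, as $p_n\to\infty$, we have $g\sim2^{n-2}p_n^n\la c^n,[M^+]\ra$ and $k\sim p_n/2$. For $p_n$ large we can therefore write
$$g-2=t_1k+t_2(k+1),\qquad t_1,t_2\geq3 .$$
Let $Z_1$ and $Z_2$ have genera $g_1=1+t_1k$ and $g_2=1+t_2(k+1)$, so that $g_1+g_2=g$.

Map $E_i$ to the summand $A_i$ of $M^+$ as in the statement. The degree of $\xi'$ on the factor $S^2$ is $-2k$ for $A_1$ and $-2k-2$ for $A_2$. So its degree on $Z_i$ is $\chi(Z_i)$. Together with Lemma \ref{lem:iota}, this shows that $\xi'$ pulls back to $TE_i\oplus\nu_{t_i}$. Thus $U_i=U^+_{t_i}\x Z_i$ is a $\xi'$-manifold, compatibly with its complex structure.

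\smallskip
\emph{Step 2. Embedding all but the top handle.}
Apply Petrie's construction to $M^+$, away from the connected sum spheres, near which $L$ is trivial. This gives a degree one normal map to each summand, with bundle $\xi'$. By simply connected surgery \cite{Wa}, we make each of these maps $n$-connected, with kernel either zero or carried by one Kervaire plumbing. The boundary of such a plumbing is a homotopy sphere. So we may count the plumbings of the first two summands as part of the third.

After adding copies of $S^n\x S^n$, we get a $\xi'$-manifold $N_0$ that is $n$-connected over $M^+$. It is homeomorphic to $M'\#P'\#A^0_1\#A^0_2$, where $H_n(A_i^0)$ is a surgery kernel of rank $2g_i$. This kernel is represented by framed immersed spheres. It carries a unimodular skew form and the self-intersection form $\mu$, with values in $\ZZ/2$.

Let $E_i^\circ$ be $E_i$ minus an open disc, and let $U_i^\circ$ be the part of $U_i$ over it. It has handles of index at most $n$. The $n$-handles correspond to the cycles $\CP^r\x c_j$, where the curves $c_j$ form a symplectic basis of $H_1(Z_i)$. The intersection numbers of these cycles in $U_i^\circ$ are $\pm t_ie\,(c_j\cdot c_l)$.

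The map $U_i^\circ\to A_i$ lifts to $A^0_i$. By the Smale--Hirsch theorem, the lift can be taken to be an immersion respecting the $\xi'$-structures. By general position, it fails to be an embedding only near transverse double points of the cores of the $n$-handles. Tube these cores with kernel spheres so that the cycles $\CP^r\x c_j$ become null-homologous. Let $\mu_j\in\ZZ/2$ be the resulting self-intersection numbers of the cores.

We now tube again, with kernel classes $k_j$ such that $k_j\cdot k_l$ is the intersection number of the corresponding cycles in $U_i^\circ$, and $\mu(k_j)=\mu_j$. To find them, split the kernel into $g_i$ orthogonal planes. Each plane has a basis $u,v$ with $\mu(u)=1$ and $u\cdot v=\pm1$, with either sign available. Put $\epsilon=t_ie$, a multiple of $4$. The four pairs
$$(2u,\tfrac{\epsilon}{2}v),\qquad(u,\epsilon v),\qquad(\epsilon v,-u),\qquad(u,u+\epsilon v)$$
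all have product $\epsilon\,(u\cdot v)$, and they realize all four pairs of values of $\mu$.

All algebraic intersections and self-intersections of the cores now vanish. The Whitney trick gives an embedding $U_i^\circ\subset A_i^0$. The classes $k_j$ form a rational basis of $H_n(A_i^0)$.

\smallskip
\emph{Step 3. The top handle.}
The manifold $U_i$ is obtained from $U_i^\circ$ by attaching an $(n+1)$-handle along the sphere $\bd E_i^\circ$. Perform surgery on $N_0$ along these two framed $n$-spheres. The $\xi'$-structure extends over the trace, because it extends over $U_i$. The result $N$ contains $U_1$ and $U_2$, with their structures.

The spheres $\bd E_i^\circ$ are null-homologous. So each surgery leaves the rational $H_n$ unchanged, and adds one generator to $H_{n-1}$. This generator is the belt sphere, which meets $E_i$ once. The homological assertions of the proposition follow, and
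$$\chi(N)=\chi(M^+)-2g+4=\la c_n(\xi'),[M^+]\ra .$$

\smallskip
\emph{Step 4. The symplectic form.}
Let $f\colon N\to M^+$ be the structure map. Let $y_i^0\in H^{n-1}(M^+,\ZZ)$ be Poincar\'e dual to $f_*[E_i]$, and put
$$y_i=\mathrm{PD}[E_i]-f^*y_i^0 .$$
The trace of the surgery is $n$-connected over $M^+$. It is obtained from $N$ by attaching $n$-cells along the two belt spheres, and $y_1,y_2$ are dual to these spheres. So $(f,y_1,y_2)\colon N\to B$ is $n$-connected.

We claim that this map takes $[N]$ to $[M^+]$ rationally. As $3(n-1)>2n$, the space $H^{2n}(B,\QQ)$ is spanned by classes $w$, $y_iw$ and $y_iy_jw$, with $w\in H^*(M^+,\QQ)$. Classes of the first kind have the right value because $f$ has degree one. Those of the second kind vanish on $[N]$ by the definition of $y_i^0$. Using this, we get for the third kind
$$\la y_iy_jw,[N]\ra=\la y_jw,[E_i]\ra .$$
For $j\neq i$ we have $y_j|_{E_i}=0$. For $j=i$, the class $\mathrm{PD}[E_i]$ restricts to the Euler class $t_ie\,h^r$. The class $y_i^0$ is $t_i$ times the pull-back from $R$ of the Poincar\'e dual of $\iota_{t_i}$. By Lemma \ref{lem:iota}, it also restricts to $t_ie\,h^r$. So $y_i|_{E_i}=0$, and the claim holds.

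By Step 1, the bordism class of $N$ is symplectic. Its symplectic representative has the same Euler characteristic as $N$. By Theorem \ref{thm:kreck}, $N$ itself has a symplectic form with class $c_1(L)$ and stable complex structure $\xi'$. Hypothesis (1) of Proposition \ref{prop:flip} holds by construction. Hypothesis (2) holds because $c_1(L)|_{E_i}$ is pulled back from $Z_i$, where it has degree $t_i$. For (3), take the sum of the classes $x$ of $A_1$ and $A_2$.
\end{proof}

\section{Cohomology and formality of the flip}\label{sec:formality}

Fix one of the summands $A'=A_i'$ of Proposition \ref{prop:model}, and drop the index $i$. Let $A_t^-$ be a flip of $A'$ along $E$. It is simply connected and satisfies rational Poincar\'e duality. In this section all coefficients are rational.

\begin{proposition}\label{prop:type}
The space $A_t^-$ is formal and has the same Betti numbers as $A$. Its cohomology ring, together with the fundamental class, depends only on $r$.
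\end{proposition}

\begin{proof}
\emph{Betti numbers.}
Let $A^\circ=A'\setminus E$, and consider the Gysin maps $H^j(E)\to H^{j+n-1}(A')$. By Proposition \ref{prop:model}, the one for $j=0$ is injective and the one for $j=1$ is bijective. The one for $j=2$ is dual to the restriction $H^{2r}(A')\to H^{2r}(E)$. This restriction is onto, as the images of $x^r$ and $x^{r-1}\sigma$ span. So the map for $j=2$ is injective. The Gysin sequence gives
$$H^j(A)\cong H^j(A^\circ)\quad(j\leq n-1),\qquad H^n(A^\circ)=0 .$$

The complement of $A^\circ$ in $A_t^-$ is $\mathbb P\x Z$, which has codimension $n+1$. So $H^j(A_t^-)\cong H^j(A^\circ)$ for $j\leq n-1$, and $H^n(A_t^-)=0$. We obtain an isomorphism $b\mapsto\tilde b$ from $H^{\leq n-1}(A)$ to $H^{\leq n-1}(A_t^-)$, which is multiplicative in this range. Duality gives the remaining Betti numbers.

\smallskip
\emph{Formality.}
By the above, the minimal models of $A$, $A^\circ$ and $A_t^-$ have the same generators in degrees at most $n-1$. These are $x$, $x'$, $\sigma$, a generator $v$ of degree $3$ with $dv=\sigma^2$, and closed generators of degree $n-1$. In the algebra they generate, the ideal of $v$ contains no non-zero closed element. So $A_t^-$ is $(n-1)$-formal in the sense of Fern\'andez and Mu\~noz. In dimension $2n$ this implies formality, by \cite[Theorem 3.1]{FM1}. The proof of that theorem uses only Poincar\'e duality; see also \cite[Section 8]{GMZ}.

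\smallskip
\emph{The ring.}
By duality, the ring is determined by its part of degree at most $n-1$ and by the numbers $\la\tilde b_1\tilde b_2\tilde b_3,[A_t^-]\ra$, where the $b_j\in H^{\leq n-1}(A)$ have total degree $2n$. Write
$$(\iota_t\x\mathrm{id})^*b_j=P_j(h,\sigma),\qquad P_j\in\QQ[h,\sigma]/(\sigma^2).$$
These polynomials are unique, since their degrees are at most $r$. We claim that
\begin{equation}\label{eq:change}
\la\tilde b_1\tilde b_2\tilde b_3,[A_t^-]\ra=\la b_1b_2b_3,[A]\ra-\frac1e\,\big(\text{coefficient of }h^{2r}\sigma\text{ in }P_1P_2P_3\big).
\end{equation}

Choose closed forms $\eta^\pm$ on $U_t^\pm$ that agree near the boundary, with $[\eta^+]=h$. Let $\sigma_Z$ be a form of integral $t$ on $Z$. Represent $b_j$ on $A'$ by a form equal to $P_j(\eta^+,\sigma_Z)$ on $U_t^+\x Z$. Substituting $P_j(\eta^-,\sigma_Z)$ on $U_t^-\x Z$ gives a representative of $\tilde b_j$. So the two evaluations differ by the stated coefficient times
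$$t\Big(\int_{U_t^-}(\eta^-)^{2r}-\int_{U_t^+}(\eta^+)^{2r}\Big).$$
The bracket is the integral of $h^{2r}$ over the closed orbifold $U_t^-\cup-U_t^+$. There $h^r$ vanishes on $U_t^-$, so it equals the Thom class of $\nu_t$ divided by $te$. Hence the bracket is $-1/(te)$. This proves \eqref{eq:change}.

The right hand side of \eqref{eq:change} depends on $t$ only through the pair $(H^*(R),\iota_t^*)$. It remains to see that these pairs are all isomorphic. Replace $x'$ by $x'-tx$, so that $\iota_t^*x'=0$. Let $w\in H^{2r}(R)$ be Poincar\'e dual to $\iota_t$. Then $w^2=e$, and $w$ pairs to $1$ with $x^r$ and to $0$ with the other monomials. So $w-\frac e2x^r$ is isotropic. Extend it to a basis, dual to the monomials, of an isotropic complement of their span. In these bases, neither the products of $H^*(R)$ nor the map $\iota_t^*$ depend on $t$.
\end{proof}

By Proposition \ref{prop:type}, all the $A_t^-$ are the same rational Poincar\'e space, which we call $A^-$. We put
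$$Q=\CP^n\#A^-\#A^- .$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n$ is odd, the rational Poincar\'e space $M$ is realized by a closed simply connected stably complex manifold. This is Sullivan's realization theorem \cite[Theorem 13.2]{Su} in the form proved in \cite{Mi2}, with all rational Chern classes taken to be zero. We may assume that $a$ is integral, and rescale the symplectic form at the end.

Take $N$ from Proposition \ref{prop:model}, and flip it along $E_1$ and $E_2$ by Proposition \ref{prop:flip}. The result is a closed symplectic orbifold $X$ with cyclic isotropy groups. The manifold $N\setminus(E_1\cup E_2)$ is simply connected, and its complement in $X$ has codimension $n+1$. So $\pi_1^\orb(X)=1$.

The space $X$ is homeomorphic to $M'\#P'\#A_{t_1}^-\#A_{t_2}^-$. The rational homotopy type of a connected sum depends only on those of the summands and on their fundamental classes \cite{FOT}. Hence $X\simeq_\QQ M\#Q$. The flips change the symplectic class only in the last two summands, so its component in $H^2(M)$ is $a$.

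The case $M=S^{2n}$ shows that $Q$ is realized by a symplectic orbifold. It is formal, being a connected sum of formal spaces, and it has no odd cohomology. Its total Betti number is
$$(n+1)+4(r+1)(r+2)-4=n^2+5n. \qedhere$$
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ring} and \ref{cor:betti}]
For the first, let $M$ be the formal space with cohomology $H$. For the second, note that the largest Betti number of $A$ is $b_{2r}(A)=3r+2$. So the Betti numbers of $Q$ are at most $6r+5=3n+2$. Let $M$ be a connected sum of products of two spheres, with $b_j(M)=b_j-b_j(Q)$ for $0<j<2n$.
\end{proof}

\end{document}
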